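# Approximation schemes for hard-capacitated facility location and k-median via clustered solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-median with hard, non-uniform capacities. In doubling metrics, and in planar and minor-free graphs, we give a polynomial-time algorithm that opens $(1+\varepsilon)k$ facilities, violates no capacity, and has cost at most $(1+\varepsilon)\mathrm{OPT}$. The best previous polynomial-time ratio in doubling metrics tends to 3 as $\varepsilon\to0$. It follows that capacitated facility location with uniform opening costs has a PTAS in these metrics. In general metrics we improve the ratio achievable with $(1+\varepsilon)k$ facilities from $O(\varepsilon^{-5})$ to $O(\log(1/\varepsilon))$.

## 1. Introduction

An instance consists of a finite metric $(V,d)$, integer demands $\chi_j\ge0$ for $j\in V$, and a set $F$ of facilities located at points of $V$. Facility $i$ has a positive integer capacity $u_i$ and can be opened at most once.

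For $S\subseteq F$, let $\mathrm{cost}(S)$ be the least total distance of an assignment of all units of demand to $S$ that respects the capacities. Call $S$ *feasible* if such an assignment exists.

- *Capacitated $k$-median* asks for $\mathrm{OPT}=\min_{|S|\le k}\mathrm{cost}(S)$. We assume this is finite.
- *Capacitated facility location with uniform opening cost $f$* asks to minimize $f|S|+\mathrm{cost}(S)$.

### Previous results

**Doubling and minor-free metrics.** Without capacities, local search is a PTAS for both problems [14, 18]. With capacities, the known schemes take quasi-polynomial time.

- Cohen-Addad [13] gave a quasi-polynomial scheme for uniform capacities in doubling metrics. He obtained polynomial time only in $\mathbb R^2$.
- Cohen-Addad, Le, Pilipczuk and Pilipczuk [15] gave quasi-polynomial schemes for both problems in minor-free graphs. Their dynamic program remains superpolynomial even with the recent embedding of planar graphs into treewidth $O(\log n/\varepsilon)$ [25].
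- In polynomial time with $(1+\varepsilon)k$ facilities, the best ratio in doubling metrics is arbitrarily close to $1+2e^{-\varepsilon}$, due to Cheng, Mo and Ding [12]. They reach ratio $1+\varepsilon$ with $O(k\log(1/\varepsilon))$ facilities.

**General metrics.** With exactly $k$ facilities the best ratio is $O(\log k)$ [2]. With $(1+\varepsilon)k$ facilities:

- Li [23] obtained $O(\varepsilon^{-2}\log(1/\varepsilon))$, but may open a facility twice.
- Dai and Li [16] obtained $O(\varepsilon^{-5})$ for hard capacities.
- For *uniform* hard capacities, [12] obtains a ratio arbitrarily close to $7+2\ln(1/\varepsilon)$.

Capacitated facility location has constant-factor approximations [5], recently improved for uniform opening costs [26].

### New results

Call a metric *$\nu$-tame* if it has doubling dimension at most $\nu$, or if it is the shortest-path metric of a given connected $K_\nu$-minor-free graph with positive edge lengths.

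**Theorem 1.** Fix $\nu$ and $\varepsilon\in(0,1)$. In $\nu$-tame metrics, a deterministic polynomial-time algorithm finds $S\subseteq F$ with
$$|S|\le(1+\varepsilon)k\quad\text{and}\quad \mathrm{cost}(S)\le(1+\varepsilon)\mathrm{OPT}.$$

Running this algorithm for every $k$ and keeping the best solution gives a scheme that violates no constraint.

**Corollary 2.** Facility location with hard non-uniform capacities and uniform opening costs has a PTAS in doubling metrics and in every proper minor-closed class of graphs.

To our knowledge, both statements are new even for uniform capacities in planar graphs or in $\mathbb R^3$.

**Theorem 3.** In any metric with unit-demand clients, and for any $\varepsilon\in(0,1/2]$, a randomized algorithm opens at most $(1+\varepsilon)k$ facilities and has expected cost $O(\log(1/\varepsilon))\,\mathrm{OPT}$. Its running time is polynomial, independently of $\varepsilon$.

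We do not obtain a PTAS with exactly $k$ facilities, or with arbitrary opening costs. The exponent of the running time in Theorem 1 grows very quickly with $1/\varepsilon$.

### The idea

We build on the *clustered solutions* that Aggarwal et al. [1] introduced for replica placement. They scan a tree decomposition bottom-up and create boundary nodes whenever the accumulated mass reaches a threshold. What remains splits into small clusters that interact only through few shared nodes. Hard capacities are then met by cancelling cycles and opening a few extra facilities per shared node.

We call the shared nodes *hubs*. Section 3 constructs them by scanning distance scales in place of bags.

A factor of $1+\varepsilon$ needs more than this: the hubs must be far fewer than the clusters, which a single decomposition does not provide. Section 4 therefore combines the clusters of one decomposition with the hubs of much coarser ones. It applies this structure to the *difference* between the current solution and the optimum. Section 5 uses clustered solutions with one hub per cluster.

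## 2. Preliminaries

For Theorem 1 we may assume that the facilities occupy distinct points carrying no demand, so that $F\subseteq V$. To arrange this, scale distances to integers and move each facility to a new point within distance $\varepsilon/(4\chi(V))$. Use a pendant edge in the graph case, and a point of $V\times\mathbb R$ in the doubling case. The metric remains $O(\nu+1)$-tame. Every assignment cost changes by at most $\varepsilon/4$. Since the original costs are integers, this is absorbed by rescaling $\varepsilon$.

A *flow* is a vector $x\in\mathbb R_{\ge0}^{V\times V}$; loops are ignored. Its cost is $|x|=\sum_e d_ex_e$, and $\partial x\in\mathbb R^V$ is its net inflow. A *load vector* is a vector $w$ supported on $F$ with $0\le w_i\le u_i$. The triangle inequality and the integrality of transportation problems give
$$\chi+\partial x=w\ \Longrightarrow\ \mathrm{cost}(\operatorname{supp}w)\le|x|.\tag{1}$$

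## 3. Hubs and clusters

Throughout this section the metric is $\nu$-tame and $\gamma\in(0,1)$. All constructions take polynomial time when $\nu$, $\gamma$ and $\delta$ are fixed.

A set $H\subseteq V$ *$\gamma$-routes* the pair $a,v$ if some $h\in H$ satisfies
$$d(a,h)+d(h,v)\le(1+\gamma)d(a,v).$$
Otherwise $a$ *$\gamma$-sees* $v$ past $H$. Seeing is symmetric. A point outside $H$ sees itself, and a point of $H$ sees nothing. If $a$ $\gamma$-sees $v$, the triangle inequality gives
$$d(z,H)>\gamma\, d(a,v)/2\qquad\text{whenever } d(a,z)+d(z,v)=d(a,v).\tag{2}$$
In particular this holds for $z=a$ and for $z=v$.

We use three published results, each with a polynomial-time construction.

- **Shortcut partitions [10].** Let $G$ be a weighted $K_\nu$-minor-free graph and $0<\Delta<\operatorname{diam}G$. Then $G$ has a partition into connected parts of diameter at most $\Delta$ with the following property. For all $a,v$, the contracted graph has a path between their parts with $O_\nu(\lceil d(a,v)/\Delta\rceil)$ edges, all of whose parts meet a shortest $a$–$v$ path.
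- **Weak colouring numbers [21].** A $K_\nu$-minor-free graph has a vertex order in which each vertex weakly $\rho$-reaches $O_{\nu,\rho}(1)$ vertices. Here $v$ weakly $\rho$-reaches $z$ if $z$ is the earliest vertex on some $v$–$z$ path with at most $\rho$ edges.
- **Shallow minors [24].** Given an $N$-vertex graph and integers $\ell,t$, one can find either a $K_t$-minor whose branch sets have radius $O(\ell\log N)$, or a $2/3$-balanced separator of size $O(N/\ell+\ell t^2\log N)$.

**Lemma 4 (labels).** For every $D>0$ one can compute sets $\Lambda_D(v)\subseteq V$ of size at most $c=c(\nu,\gamma)$ such that $\Lambda_D(a)\cap\Lambda_D(v)$ $\gamma$-routes $a,v$ whenever $D/2<d(a,v)\le D$.

*Proof.* Assume that such a pair exists. In the doubling case, take a $(\gamma D/4)$-net and let $\Lambda_D(v)$ be its points within distance $2D$ of $v$. The net point nearest to $a$ routes the pair.

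In the minor-free case (compare [8]), take a shortcut partition with $\Delta=\gamma D/4$ and fix a representative in each part. The contracted graph is $K_\nu$-minor-free, and the relevant paths have at most $\rho=O_\nu(1/\gamma)$ edges. Let $\Lambda_D(v)$ consist of the representatives of the parts weakly $\rho$-reached from the part of $v$.

The earliest part on the path for $a,v$ is reached from both ends. Its representative is within $\Delta$ of a shortest $a$–$v$ path. The detour is therefore at most $2\Delta\le\gamma d(a,v)$. ∎

**Lemma 5 (hubs by thresholding).** Given weights $\mu:V\to\mathbb Q_{\ge0}$ and $\theta>0$, one can compute $H$ with $|H|=O_{\nu,\gamma}(\mu(V)/\theta)$ such that, for every $v$, the points that $\gamma$-see $v$ past $H$ have weight less than $\theta$.

*Proof.* Fix the labels of Lemma 4 at all scales $2^t$, and put $\beta=\gamma^2/6$. Start with $H=\emptyset$. While the conclusion fails, choose $(v,D)$ with $D$ minimum such that
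$$A=\{a: a\text{ sees }v,\ d(a,v)\le D\}$$
has weight at least $\theta$. *Charge* every point of $A$. Then add to $H$ the point $v$ and all sets $\Lambda_{2^t}(v)$ with $\beta D<2^t<2D$.

A step adds at most $c_1+1$ points, where $c_1=c\lceil\log_2(2/\beta)\rceil$. No $v$ is chosen twice. The values of $D$ never decrease, because seeing only shrinks as $H$ grows.

Fix a point $a$. Let $(v',D')$ be the last step that charges it, and let $(v,D)$ be an earlier one. At the later step $v\in H$, the point $a$ sees $v'$, and by minimality some point at distance exactly $D'$ sees $v'$. By (2),
$$d(v,v')>\gamma D'/2,\qquad d(a,v)>\gamma\, d(a,v')/2 .$$
Hence $\gamma D'/2<d(v,v')\le 3d(a,v)/\gamma$, and so
$$\beta D\le\beta D'<d(a,v)\le D\le D'.$$

Choose $t$ with $2^{t-1}<d(a,v)\le2^t$. The earlier step added $\Lambda_{2^t}(v)$, which contains a point of $\Lambda_{2^t}(a)$ that routes $a,v$. That point was not yet in $H$, since $a$ saw $v$.

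So each earlier charge of $a$ adds a new element of $\bigcup_{\beta D'<2^t<2D'}\Lambda_{2^t}(a)$, a set of size at most $c_1$. Every point is thus charged at most $c_1+1$ times, and there are at most $(c_1+1)\mu(V)/\theta$ steps. ∎

**Lemma 6 (clustering).** For each $\delta\in(0,1)$ there is $m=m(\nu,\gamma,\delta)$ with the following property. Given $Y\subseteq V$, one can compute a set $H$ and a partition of $V$ into *clusters* such that:

1. $|H|\le\delta|Y|$;
2. each cluster contains at most $m$ points of $Y$;
3. $H$ $\gamma$-routes every pair $y\in Y$, $v\in V$ lying in different clusters.

*Proof.* Apply Lemma 5 with parameter $\gamma/2$ and unit weights on $Y$. For a large enough constant $\theta$ we get $H_0$ with $|H_0|\le\delta|Y|/2$, such that each point is $(\gamma/2)$-seen by fewer than $\theta$ points of $Y$. If $H_0=\emptyset$, then $|Y|<\theta$ and one cluster suffices. Otherwise put $r(v)=d(v,H_0)$.

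Define a graph $I$ on $Y$ by joining two points if they $\gamma$-see a common point past $H_0$.

*Claim.* Every $N$-vertex subgraph of $I$ has an efficiently computable separator of size $O(N^{1-\alpha})$ whose removal leaves components of size at most $(1-\alpha)N$. Here $\alpha>0$ and the implied constant depend only on $\nu,\gamma,\delta$.

Assume the claim, and separate recursively until all components have at most $m$ vertices. Charge each separator equally to the vertices of the graph it splits. The charges to one vertex form a geometric series with sum $O(m^{-\alpha})$. So for large enough $m$, the union $X$ of the separators has size at most $\delta|Y|/2$.

Let $H=H_0\cup X$. The points of $Y$ that $\gamma$-see a given $v$ past $H$ all lie in one component of $I-X$. Put $v$ in the cluster of that component, or in a singleton cluster if no point of $Y$ sees it. Points of $Y\setminus H$ see themselves, and points of $H$ become singletons. All three properties follow.

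It remains to prove the claim. From now on, seeing is past $H_0$.

*Doubling case.* We use a standard ball separator, as in [19]. Let $y$ and $y'$ both $\gamma$-see $v$. By (2), $d(y,v)<2r(y)/\gamma$. Hence $r(v)<3r(y)/\gamma$ and $d(y',v)<6r(y)/\gamma^2$. So every neighbour of $y$ is within distance $8r(y)/\gamma^2$.

Let $U\subseteq Y$ have size $N>2\cdot4^\nu$. Take a smallest ball, with centre $v$ and radius $R$, that contains at least $N/(2\cdot4^\nu)$ points of $U$. The concentric ball of radius $2R$ is covered by $4^\nu$ balls of radius $R/2$, so it contains at most $N/2$ points of $U$.

Pick $\rho\in[R,2R]$ uniformly. Remove the points of $U$ within distance $\rho$ of $v$ that have a neighbour farther than $\rho$ from $v$. This separator is balanced. To bound its size, put $s=N^{1/(\nu+1)}$.

- A point with $r(y)<R/s$ is removed with probability at most $8/(s\gamma^2)$.
- Cover the ball of radius $2R$ by $O(s^\nu)$ balls of radius $R/(4s)$. If one of them contains a point $y$ with $r(y)\ge R/s$, then all of its points $(\gamma/2)$-see $y$. So the large ball contains only $O(\theta s^\nu)$ such points $y$.

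The expected size is $O(N/s+s^\nu)=O(N^{1-1/(\nu+1)})$. Trying all relevant radii makes the construction deterministic.

*Minor-free case.* We first show that seeing is robust:
$$y\text{ $\gamma$-sees }z\ \text{ and }\ d(z,z')\le\gamma r(z)/10\ \Longrightarrow\ y\text{ $(\gamma/2)$-sees }z'.\tag{3}$$
For $h\in H_0$, put $A=d(y,h)+d(h,z)$. Then $A\ge r(z)$ and $A>(1+\gamma)d(y,z)$. Thus
$$A-(1+\gamma/2)d(y,z)>\gamma A/4\ge(2+\gamma/2)d(z,z'),$$
and (3) follows from the triangle inequality.

Now let $y$ $\gamma$-see $v$, and take a shortest $y$–$v$ path in the graph $G$. Then $y$ $\gamma$-sees every vertex $z$ of this path, because a hub routing $y,z$ would also route $y,v$.

Mark at most $1+20/\gamma^2$ vertices of the path so that each of its vertices is within $\gamma^2d(y,v)/20$ of a marked one. By (2) and (3), a point that $\gamma$-sees a vertex of the path $(\gamma/2)$-sees a marked vertex.

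Consequently each edge $e=yy'$ of $I$ has a connected subgraph $W_e\subseteq G$, the union of two such paths, with these properties:

- it contains $y$ and $y'$;
- each of its vertices is $\gamma$-seen by $y$ or $y'$;
- the set $Z_e$ of points of $Y$ that $\gamma$-see some vertex of $W_e$ has size at most $\zeta=2\theta(1+20/\gamma^2)$.

Suppose $I$ has a $K_t$-minor with branch sets $B_1,\dots,B_t$ of radius at most $s$, where $t>\nu^6\zeta(2s+1)+2$. Join the centres of $B_a$ and $B_b$ by a path $P_{ab}$ in $I[B_a\cup B_b]$ with at most $2s+1$ edges. Let $W_{ab}=\bigcup_{e\in P_{ab}}W_e$.

Call an index $c\notin\{a,b\}$ *bad* for $a,b$ if $B_c$ meets $Z_e$ for some $e\in P_{ab}$. Each pair has at most $\zeta(2s+1)$ bad indices. A random set of $\nu^2$ indices therefore contains fewer than one bad triple in expectation. Fix a set that contains none. Within it, $W_{ab}$ and $W_{a'b'}$ are vertex-disjoint whenever $\{a,b\}\cap\{a',b'\}=\emptyset$.

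We finish as in [7]. Rename the chosen indices $(i,j)\in[\nu]^2$. The graphs
$$G_i=\bigcup_{j\ne i}W_{(i,i),(i,j)}$$
are connected and pairwise disjoint. The graphs $W_{(i,j),(j,i)}$ for $i<j$ are also connected and pairwise disjoint. Each meets $G_i$ and $G_j$, and no other $G_l$. This gives a $K_\nu$-minor of $G$, a contradiction.

So we may apply the shallow-minor theorem with $\ell=\lceil N^{1/5}\rceil$ and a suitable $t=O(\ell\log N)$, and it must return a separator. Its size is $O(N^{4/5})$. ∎

## 4. The approximation scheme

The algorithm repeatedly moves a $p$-fraction of the way towards the optimum, with error $O(p^2)$.

**Proposition 7.** Fix $\nu$, and fix $p\le1/100$ with $1/p$ an integer. There are a constant $k_0$ and a polynomial-time algorithm that, given $k\ge k_0$ and a feasible set $L$, returns a feasible set $L'$ with
$$|L'|\le(1-p)|L|+pk+9p^2(|L|+k),$$
$$\mathrm{cost}(L')\le(1-p)\,\mathrm{cost}(L)+p\,\mathrm{OPT}+9p^2(\mathrm{cost}(L)+\mathrm{OPT}).$$

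*Proof of Theorem 1.* Take $p=1/\lceil100/\varepsilon\rceil$. If $k<k_0$, enumerate all solutions. Otherwise start from $L=F$, whose cost is at most OPT, and iterate Proposition 7.

Both $|L|/k$ and the cost ratio obey a recurrence with contraction factor $1-p+9p^2\le1-p/2$ and fixed point $(1+9p)/(1-9p)\le1+20p$. So the cost never exceeds $(1+20p)\mathrm{OPT}$. After $\lceil(2/p)\ln(|F|/p)\rceil$ rounds, $|L|\le(1+21p)k$. ∎

The rest of this section proves Proposition 7. Put
$$\gamma=p^3,\qquad q=1/\gamma,\qquad \kappa=|L|+k,\qquad B=\mathrm{cost}(L)+\mathrm{OPT}.$$
"Routes" and "sees" refer to this $\gamma$. Let $x$ be an optimal assignment flow for $L$, with loads $w$. Let $O$ be an optimal solution, with loads $w^O$. The algorithm does not use $O$ or $B$.

### 4.1 Transit points and levels

A flow is *anchored* at a set if every arc it uses has an endpoint in that set.

Apply Lemma 5 with $\mu(j)=\chi_jd(j,L)$ and $\theta=\gamma\mu(V)/\kappa$. Let $Y$ be the union of $L$ and the resulting set; if $\mu=0$, let $Y=L$. Then $|Y|\le C\kappa$ for a constant $C=C(\nu,\gamma)$, and $x$ is anchored at $Y$.

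Reroute each connection $j\to i$ of $O$ as follows. If $Y$ routes the pair, pass through a routing point. Otherwise pass through the point of $L$ nearest to $j$, at extra cost at most $2d(j,L)$ per unit. Connections of the second kind cost at most $2\theta$ extra per facility of $O$.

Since $\mu(V)\le\mathrm{cost}(L)$, we obtain a flow $x^O$ anchored at $Y$ with
$$\chi+\partial x^O=w^O,\qquad |x^O|\le \mathrm{OPT}+2\gamma B.\tag{4}$$

Set $m_0=1$. For each *level* $t=1,\dots,q^2$, apply Lemma 6 to $Y$ with $\delta_t=\gamma/(Cq^2m_{t-1})$. This gives hubs $H_t$, a partition $\mathcal P_t$, and a constant integer $m_t$, which we take to be at least $m_{t-1}$. Let $k_0=m_{q^2}/\gamma$. Writing $H_{>t}=\bigcup_{t'>t}H_{t'}$, we have
$$m_t|H_{>t}|\le\gamma\kappa,\qquad |H_t\cup H_{>t}|\le\gamma\kappa,\qquad m_t\le\gamma\kappa.\tag{5}$$

### 4.2 A linear program for each level

Fix $t$. We use the clusters of $\mathcal P_t$, but only the hubs $H=H_{>t}$. Write $m=m_t$.

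For each arc routed by $H$, fix a routing hub. *Subdividing* a flow replaces each such arc by the two arcs through its hub. This operation is linear, preserves $\partial$, and increases cost by a factor of at most $1+\gamma$. Let $\bar x$ be the subdivision of $x$.

A *move* for a cluster $Q$ consists of:

- an added flow $g^+$ anchored at $Y\cup H$, with entries at most $2|V|\chi(V)$;
- a cancelled flow $g^-$ with $0\le g^-\le\bar x$;
- a new load vector $w'$ supported on $F\cap Q$.

We require that its *imbalance*
$$\partial g^+-\partial g^--(w'-w|_Q)$$
be supported on $H$. Each move also has a *type*, which determines its *size*.

- An *ordinary* type is a set $S\subseteq F\cap Q$ with $|S|\le m/\gamma$. It requires $\operatorname{supp}w'\subseteq S$, and the size is $|S|$.
- The *bulk* type imposes no further condition, and the size is $2m+\sum_i w'_i/u_i$.

The *null move* $(0,0,w|_Q)$ is ordinary, of type $L\cap Q$.

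The program $\mathrm{LP}_t$ chooses a probability distribution on moves for each cluster. Write $g_Q^\pm$ for the mean flows of cluster $Q$. The objective is to minimize
$$\ell=|\bar x|+\sum_Q\bigl(|g_Q^+|-|g_Q^-|\bigr)$$
subject to three constraints:

- the mean imbalances sum to zero;
- $\sum_Q g^-_Q\le\bar x$;
- the mean sizes sum to at most $k+4\gamma\kappa$.

This is a linear program of polynomial size. There are polynomially many types. The moves of one type form a polytope $\{\xi:A\xi\le b\}$, on which size is affine. Represent that type by a probability $\lambda$ and a vector $\xi$ with $A\xi\le\lambda b$. A solution then supplies at most one move per cluster and type.

**Lemma 8.** For some level $t$, $\mathrm{LP}_t$ is feasible and has value at most $\mathrm{OPT}+10\gamma B$.

*Proof.* As in local-search analyses [22], decompose the sum of $x^O$ and the reverse of $x$ into simple paths and cycles. Each step of a path or cycle either adds an arc of $x^O$ or cancels an arc of $x$. Paths start at facilities with $w_i>w_i^O$ and end at facilities with $w_i<w_i^O$.

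Applying a cycle to $x$ cannot reduce its cost, by (1) and the optimality of $x$. Discard the cycles. Applying all the paths to $x$ then gives a flow of cost at most $|x^O|$. If path $P$ has amount $v_P$ and length $\operatorname{len}P$, then
$$\sum_Pv_P\operatorname{len}P\le|x|+|x^O|\le2B.$$

The *level* of a path is the largest $t$ such that $H_t$ routes one of its arcs, or $0$ if there is none. We now eliminate all paths of one level.

*Step 1: make a block of levels sparse.* Split $1,\dots,q^2$ into $q$ blocks of $q$ consecutive levels. For some block $J$, the paths with level in $J$ satisfy $\sum v_P\operatorname{len}P\le2\gamma B$.

Change the amounts on these paths so as to minimize this sum, keeping the total amount at each endpoint fixed. All endpoints lie in $L\cup O$, so there are at most $\kappa$ equations. A basic optimum therefore uses at most $\kappa$ paths.

The new amounts may exceed what can be cancelled in $x$. So we treat every step of these paths as *added* flow, in the direction in which the path traverses it. Their total contribution to the cost was at least $-2\gamma B$ and is now at most $2\gamma B$.

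*Step 2: delete a level.* Some $t\in J$ is the level of at most $\gamma\kappa$ remaining paths. Delete those paths. They consist of added flow only, so the cost does not increase.

Applying all remaining paths to $x$ gives a flow of cost at most $\mathrm{OPT}+6\gamma B$. Let $w^*$ be its loads. Each $w^*_i$ lies between $w_i$ and $w_i^O$. A facility outside $O$ has positive load only if a deleted path starts there. Hence
$$|\operatorname{supp}w^*|\le k+\gamma\kappa.$$

*Step 3: distribute the paths among the clusters.* Subdivide $x$ and all paths using $H=H_{>t}$.

- A path of level below $t$ had no arc routed by $H_t$. Each of its arcs had an endpoint in $Y$, so by Lemma 6 both ends of the path lie in one cluster. Give it to that cluster.
- A path of level above $t$ now passes through a point of $H$. Cut it there. Give the first part to the cluster of its start, and the second part to the cluster of its end.

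For each $Q$, the added and cancelled flows that it receives form a move with $w'=w^*|_Q$. The bound on $g^+$ holds because the amounts sum to at most $\chi(V)$ and each subdivided path has at most $2|V|$ steps. The imbalances are supported on $H$ and sum to zero. The cancelled flows sum to at most $\bar x$.

Give the move the ordinary type $\operatorname{supp}w'$ if this set has at most $m/\gamma$ elements, and the bulk type otherwise. In both cases its size is at most $(1+2\gamma)|\operatorname{supp}w'|$. The total size is at most
$$(1+2\gamma)(k+\gamma\kappa)\le k+4\gamma\kappa.$$
The objective is at most $(1+\gamma)(\mathrm{OPT}+6\gamma B)\le\mathrm{OPT}+10\gamma B$. ∎

### 4.3 Rounding

Solve all the programs and take a level $t$ of least value. In each cluster, mix the LP distribution, with weight $p$, and the null move, with weight $1-p$. Now the mean imbalances sum to zero, and
$$\sum_Qg_Q^-\le p\bar x,\qquad \text{total mean size}\le(1-p)|L|+p(k+4\gamma\kappa),\tag{6}$$
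$$\ell\le(1-p)(1+\gamma)\,\mathrm{cost}(L)+p(\mathrm{OPT}+10\gamma B).\tag{7}$$

We want to choose a single move in almost every cluster while keeping the hubs exactly balanced. The danger is that several chosen moves cancel the same flow. We control this by pipage rounding with a pessimistic estimator [3, 20]. The choice of direction is related to sub-isotropic rounding [4, 6].

For each arc $e$ with $\bar x_e>0$, put $z_{Qe}=g_Q^-(e)/\bar x_e\in[0,1]$. Define
$$\varphi_e=2\sum_{Q<Q'}z_{Qe}z_{Q'e}+p\sum_Qz_{Qe}(1-z_{Qe}),\qquad \Phi=\ell+\sum_ed_e\bar x_e\varphi_e.$$
By (6), initially $\varphi_e\le2p^2$. Together with (7), this gives
$$\Phi\le(1-p)\,\mathrm{cost}(L)+p\,\mathrm{OPT}+3p^2B.\tag{8}$$

**Lemma 9.** In polynomial time one can change the distributions so that all but $(1+1/p)(|H|+1)$ of them are concentrated on one move. The total mean imbalance and total mean size are unchanged, and $\Phi$ does not increase.

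*Proof.* Suppose that $N>(1+1/p)(|H|+1)$ clusters have at least two moves in their support. In each of them choose two such moves, and shift probability $\xi_Q$ from one to the other. The vectors $\xi\in\mathbb R^N$ that preserve total imbalance and total size form a subspace $U$ with
$$\dim U\ge N-|H|-1>N/(1+p).$$

We can write
$$\varphi_e=\Bigl(\sum_Qz_{Qe}\Bigr)^2-(1+p)\sum_Qz_{Qe}^2+p\sum_Qz_{Qe}.$$
The shift changes $z_{Qe}$ by $\xi_Q\Delta_{Qe}$ for fixed numbers $\Delta_{Qe}$. So the quadratic part of $\Phi$ is
$$\Psi(\xi)=\xi^{\mathsf T}\bigl(M-(1+p)D\bigr)\xi,$$
where $M_{QQ'}=\sum_ed_e\bar x_e\Delta_{Qe}\Delta_{Q'e}$ is positive semidefinite and $D$ is the diagonal of $M$.

Rows of $M$ with zero diagonal entry vanish. On the other coordinates, $D^{-1/2}MD^{-1/2}$ is positive semidefinite with trace at most $N$. It therefore has at most $N/(1+p)$ eigenvalues above $1+p$. By Sylvester's law of inertia, $\Psi$ is not positive definite on $U$. Symmetric Gaussian elimination finds a nonzero rational $\xi\in U$ with $\Psi(\xi)\le0$.

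Along this direction $\Phi$ is concave. So one endpoint of the segment of valid distributions has no larger $\Phi$. Moving there removes a move from some support, and the process ends after polynomially many steps.

Each direction is computed from the fixed moves alone. Each update is therefore a linear map of the probabilities with polynomial bit size, and all bit sizes stay polynomial. ∎

In each cluster that is still fractional, take the mean move and give it the bulk type. Every move has size at least $\sum_iw'_i/u_i$, so this adds at most $2m$ to the mean size of the cluster. By (5), the total increase is at most
$$2m(1+1/p)(|H|+1)\le8p^2\kappa.\tag{9}$$

Now each cluster has one move. Let $w'$ be the sum of their load vectors. Form $\bar x-\sum_Qg_Q^-$, replace each negative entry by the corresponding positive flow on the reversed arc, and add $\sum_Qg_Q^+$. Call the result $x'$.

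The flow $x'$ is anchored at $Y\cup H$. The imbalances sum to zero, so $\chi+\partial x'=w'$. Its cost is
$$|x'|=\ell+2\sum_ed_e\bar x_e\max\Bigl(0,\sum_Qz_{Qe}-1\Bigr)\le\Phi.\tag{10}$$
The last step uses $\sum_Qz_Q-\sum_{Q<Q'}z_Qz_{Q'}\le1$ for $z_Q\in[0,1]$. This is Bonferroni's inequality for independent events with probabilities $z_Q$.

### 4.4 Opening facilities in bulk clusters

Let $E$ consist of $H\cup H_t$ and the points of $Y$ in bulk clusters. Let $F'$ be the set of facilities that lie in bulk clusters but not in $E$.

Every arc of $x'$ that enters $F'$ starts in $Y\cup H$. If it starts at a point of $Y$ in another cluster, reroute it through $H_t$, using Lemma 6. This increases the cost by a factor of at most $1+\gamma$. Now all flow entering $F'$ comes from $E$.

Facilities carry no demand, so each $i\in F'$ has inflow at least $w'_i$. Choose a subflow $f$ on $E\times F'$ that delivers exactly $w_i'$ to each $i\in F'$. Replace $f$ by a basic optimum $f^*\ge0$ of
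$$\min\sum_{y,i}\frac{f^*_{yi}}{u_i}\quad\text{s.t.}\quad\sum_if^*_{yi}=\sum_if_{yi}\ \ (y\in E),\qquad\sum_yf^*_{yi}\le u_i\ \ (i\in F'),\qquad|f^*|\le|f|.$$
The replacement changes loads only in $F'$, respects capacities, and does not increase the cost.

The number of positive variables is at most $|E|+1$ plus the number of full facilities. So at most $|E|+1$ facilities of $F'$ are used but not full. The full ones number at most $\sum_{i\in F'}w_i'/u_i$.

Let $L'$ be the set of all facilities that now have positive load. At most $|E|$ of them lie in $E$. Each bulk cluster contributes at most $m$ points of $Y$ to $E$, and its size includes the term $2m$. Hence $|L'|$ is at most the total size of the moves plus $2|H\cup H_t|+1$. By (5), (6) and (9),
$$|L'|\le(1-p)|L|+pk+(4p\gamma+8p^2+3\gamma)\kappa\le(1-p)|L|+pk+9p^2\kappa.$$
By (1), (8) and (10),
$$\mathrm{cost}(L')\le(1+\gamma)\Phi\le(1-p)\,\mathrm{cost}(L)+p\,\mathrm{OPT}+4p^2B.$$
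This proves Proposition 7, and with it Theorem 1 and Corollary 2. ∎

## 5. General metrics

We now prove Theorem 3. Compute a constant-factor solution $Y$ to uncapacitated $k$-median [11], and let $\pi(v)$ be the point of $Y$ nearest to $v$. Then $|Y|\le k$. Routing each optimal connection as $j\to\pi(j)\to\pi(i)\to i$ costs $O(d(j,i)+d(j,Y))$ per client, and hence $O(\mathrm{OPT})$ in total.

### 5.1 Trees hanging from hubs

We stop the construction of [9, 17] early.

**Lemma 10.** For $\delta\in(0,1/2]$ one can sample a network containing $Y$ that consists of $\lceil\delta|Y|\rceil$ disjoint rooted trees and a complete graph on their roots, the *hubs*. Its distances $d'$ satisfy $d'\ge d$ on $Y$, and
$$\mathbb E\,d'(y,y')=O(\log(1/\delta))\,d(y,y').$$

*Proof.* Order $Y$ uniformly at random and let $H$ be the first $\lceil\delta|Y|\rceil$ points. Independently choose $U\in[0,1)$ uniformly, and put $r_t=2^{t+U}$. Use the levels $t\ge t_0$, where $r_{t_0}$ is below the minimum positive distance. Let $c_t(y)$ be the earliest point within distance $r_t$ of $y$. For $y\notin H$, let $\tau(y)$ be the least $t$ with $r_t\ge d(y,H)$.

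For $y\notin H$ and $t_0\le t<\tau=\tau(y)$, create a node named $(\tau,c_{\tau-1}(y),\dots,c_t(y))$, located at $c_t(y)$. Nodes with equal names are identified. If $t<\tau-1$, the node's parent is obtained by dropping the last entry. If $t=\tau-1$, its parent is the hub nearest to its location. Identify $y$ with its node at level $t_0$.

Give each edge the $d$-distance between the locations of its ends. Then $d'\ge d$. The tree path from $y$ to its level-$t$ node has length $O(r_t)$, and the path to its hub has length $O(d(y,H))$.

Let $D=d(y,y')>0$. For any fixed interval $J\subseteq[0,\infty)$ of length at most $D$,
$$\mathbb E\sum_tr_t\,\mathbf 1[r_t\in J]\le D/\ln2.\tag{11}$$
There are three cases.

- *One of the two points is a hub.* Then $d'(y,y')=O(D)$.
- *$\tau(y)\ne\tau(y')$.* Some $r_t$ lies between $d(y,H)$ and $d(y',H)$, and $d'(y,y')=O(r_t+D)$. Condition on the order and apply (11). This case contributes $O(D)$.
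- *$\tau(y)=\tau(y')$.* Let $t<\tau(y)$ be largest with $c_t(y)\ne c_t(y')$. Then $d'(y,y')=O(r_t+D)$.

In the last case, list $Y$ as $z_1,z_2,\dots$ by distance from $\{y,y'\}$, breaking ties in a fixed way. Let $z_s$ be the earlier of $c_t(y)$ and $c_t(y')$ in the random order. Then $r_t$ lies between $d(z_s,y)$ and $d(z_s,y')$. Also, none of $z_1,\dots,z_s$ is a hub, and $z_s$ is the earliest of them.

This event about the order has probability at most $(1-\delta)^s/s$ and is independent of $U$. By (11), the case contributes
$$O(D)\Bigl(1+\sum_{s\ge1}(1-\delta)^s/s\Bigr)=O(D\log(1/\delta)).\qquad∎$$

Attach each client and facility $v$ as a new leaf at $\pi(v)$, by an edge of length $d(v,\pi(v))$. Let $\mathrm{OPT}'$ be the optimum in this network. Then $\mathbb E\,\mathrm{OPT}'=O(\log(1/\delta))\,\mathrm{OPT}$.

### 5.2 Mixing configurations

A *configuration* of a tree is a load vector on its facilities.

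- Its *size* is the size of its support.
- Its *export* is the tree's demand minus its total load, and may be negative.
- Its *cost* is the least cost of a flow in the tree that delivers the loads and sends the export to the hub.

For every size and integer export, a cheapest integral configuration is found by the usual dynamic program. Its state records the number of used facilities in a subtree and the net flow leaving it. There are polynomially many states, because clients have unit demand.

Solve the linear program that chooses a distribution on these configurations for each tree, together with a flow between the hubs that balances the mean exports. It minimizes the total mean cost plus the cost of that flow, subject to total mean size at most $k$. Its value is at most $\mathrm{OPT}'$.

Within one tree, fix the mean export and mean size and pass to a basic solution. The tree then uses at most three configurations.

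**Lemma 11.** Consider a mixture of two configurations of a tree, with mean size $\bar s$ and mean cost $\bar c$. For any integer $m\ge1$, one can compute a single configuration that has exactly the mean export, cost at most $3\bar c$, and size at most $(1+1/m)\bar s+O(m)$.

*Proof.* Let the configurations be $w^1,w^2$, with weights $1-\lambda\ge\lambda$. Write $S_1,S_2$ for their supports, $s_1,s_2$ for their sizes, and $c_1,c_2$ for their costs. Record the export as an extra coordinate at the hub.

There is a transport plan of cost at most $c_1+c_2$ from the positive part of $w^1-w^2$ to its negative part. By cycle cancellation we may assume that its support is a forest, with at most $s_1+s_2$ edges.

A tree with more than $3m$ edges splits into two edge-disjoint subtrees that share one vertex and have at least $m$ edges each. Repeating this cuts the forest into *chunks* of at most $3m$ edges, using $\sigma\le(s_1+s_2)/m$ splits.

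For a chunk $R$, let $\omega_R$ be the number of its vertices in $S_2\setminus S_1$, minus the number of its vertices in $S_1\setminus S_2$ that lie in no other chunk. Then
$$\sum_R\omega_R\le s_2-s_1+\sigma.$$

Apply the transport of each chunk $R$ to $w^1$, to an extent $t_R\in[0,1]$. Every load stays between its values in $w^1$ and $w^2$. Choose $t$ to be a vertex of the polytope in which three quantities have the same values as at $t\equiv\lambda$: the export, the transport cost, and $\sum_Rt_R\omega_R$.

At most three coordinates of $t$ are fractional. So the size is at most
$$s_1+\lambda(s_2-s_1+\sigma)+O(m)\le(1+1/m)\bar s+O(m),$$
and the cost is at most $c_1+\lambda(c_1+c_2)\le3\bar c$. Both bounds use $\lambda\le1/2$. ∎

*Proof of Theorem 3.* Take $m=\lceil6/\varepsilon\rceil$ and $\delta=c_0\varepsilon^2$, for a small absolute constant $c_0$.

If $\delta k\le1$, there is only one tree. The dynamic program then finds a solution of cost $\mathrm{OPT}'$ with at most $k$ facilities.

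Otherwise there are at most $2\delta k$ trees. Apply Lemma 11 at most twice in each. The exports are preserved, so the flow between the hubs remains valid. The number of facilities used is at most
$$(1+1/m)^2k+O(m\delta k)\le(1+\varepsilon)k,$$
and the total flow cost is at most $9\,\mathrm{OPT}'$. Network distances dominate $d$, so by (1) these facilities admit an integral assignment of no greater cost. Taking expectations completes the proof. ∎
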